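# A short proof of Haupt's formulas for quiver Grassmannians of tree and band modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haupt computed the Euler characteristics of the quiver Grassmannians of all tree and band modules. His theorem consists of a push-forward formula and a product formula in type $\tilde A$. We give short proofs of both, using only linear algebra and two standard properties of the Euler characteristic. The first formula holds because a certain linear system has enough solutions. The second follows by cutting the cycle open and comparing the quiver Grassmannian with a tower of Grassmann bundles.

## 1. The theorem

Quivers are finite and may have loops and oriented cycles. Representations are finite-dimensional over $\mathbb C$. We write $\operatorname{Gr}_{\mathbf d}(M)$ for the projective variety of subrepresentations of $M$ with dimension vector $\mathbf d$, and $\chi_{\mathbf d}(M)$ for its Euler characteristic.

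A morphism of quivers $F\colon S\to Q$ pushes forward representations and dimension vectors:
$$(F_*V)_x=\bigoplus_{Fi=x}V_i,\qquad (F_*V)_\alpha=\sum_{Fa=\alpha}V_a,\qquad (F\mathbf t)_x=\sum_{Fi=x}t_i .$$
It is a *winding* if distinct arrows with the same source, or with the same target, have distinct images. Equivalently, $F$ is injective on the half-edges at each vertex.

A *cycle* is a quiver of type $\tilde A_{l-1}$ with $l\ge1$. Its vertices are $1,\dots,l$, read modulo $l$, and its arrows are $a_1,\dots,a_l$. For each $i$, either $a_i\colon i+1\to i$ and we put $\varepsilon_i=1$, or $a_i\colon i\to i+1$ and we put $\varepsilon_i=-1$.

We use the following terms for a winding $F\colon S\to Q$.

- $F$ is a *tree* if the underlying graph of $S$ is a tree. If all spaces of a representation $W$ of $S$ are one-dimensional and all its maps are nonzero, then $F_*W$ is a *tree module*.
- $F$ is a *band* if $S$ is a cycle and $F_*W$ is indecomposable for some representation $W$ of $S$ whose maps are all invertible. Such an $F_*W$ is a *band module*.

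A winding between two cycles is a covering. So the band modules of a cycle are exactly its indecomposable representations with invertible maps.

**Theorem** (Haupt [H, Theorem 1.2]).

**(A)** *Let $F\colon S\to Q$ be a tree or a band, and let $V$ be any representation of $S$. For every dimension vector $\mathbf d$ of $Q$,*
$$\chi_{\mathbf d}(F_*V)=\sum_{F\mathbf t=\mathbf d}\chi_{\mathbf t}(V).$$

**(B)** *Let $S$ be a cycle and $V$ a band module of $S$ with $\dim V_i=n$. Let $0\le t_i\le n$ for all $i$. With $t_{l+1}=t_1$, and $1/r!=0$ for $r<0$,*
$$\chi_{\mathbf t}(V)=\prod_{i\text{ source}}\frac{(n-t_i)!}{t_i!}\ \prod_{i\text{ sink}}\frac{t_i!}{(n-t_i)!}\ \prod_{i=1}^l\frac1{(\varepsilon_i(t_i-t_{i+1}))!}.$$

The bound in (B) loses nothing, since $\operatorname{Gr}_{\mathbf t}(V)$ is empty if some $t_i>n$.

### Previous work

Cerulli Irelli [CI] used a torus action to treat orientable string modules, and obtained (B) for the quivers $\tilde A_{p,1}$.

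Haupt [H] obtained the general theorem. For (A) he iterates torus actions, constructing the gradings explicitly by separate arguments for trees and bands. Jun and Sistko [JS] report apparent gaps in these two arguments, [H, Lemmas 6.3 and 6.4]. They repair them for $\mathbb F_1$-representations, where $\dim V_i=1$, using a theory of universal nice gradings. Riordan [R] gives a categorical framework for iterated gradings. Lorscheid [L] treats tree modules through Schubert decompositions, under additional hypotheses on a basis.

For (B), Haupt stratifies by echelon forms and reduces inductively to direct sums of string modules. He then evaluates nested binomial sums by a second induction, over the sources of the cycle [H, §6.2]. For acyclic orientations, Lorscheid and Weist [LW, §1.4] derive from cell decompositions a recursion in $n$ for the generating polynomials of the same numbers.

### What is new

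The contribution is the following two arguments, which I have not found in the literature.

1. For (A), we keep the step of Cerulli Irelli and Haupt that passes from a grading to a fixed locus, and reprove it. But we construct no grading. One dimension count shows that a suitable grading exists, for trees and bands alike and for arbitrary $V$. This replaces the disputed lemmas and the machinery used to repair them.
2. For (B), we show directly that $\operatorname{Gr}_{\mathbf t}(V)$ has the Euler characteristic of a tower of Grassmann bundles, with one Grassmannian for each arrow. This explains why the answer is a product. It needs no string modules, no recursion in $n$ and no evaluation of a binomial sum.

We also recover Haupt's corollaries on flags and positivity. His application to Ringel–Hall algebras is not discussed.

## 2. Standard facts

Let $\chi$ be the compactly supported Euler characteristic of complex quasi-projective varieties. On projective varieties it is the ordinary one. We quote only two results.

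**(E1)** $\chi$ is additive over finite partitions into locally closed subsets. If all fibres of a morphism $X\to Y$ have Euler characteristic $c$, then $\chi(X)=c\,\chi(Y)$. See [M].

**(E2)** If $\mathbb C^*$ acts algebraically on $X$, then $\chi(X)=\chi(X^{\mathbb C^*})$. See [BB].

For a linear action of $\mathbb C^*$ on a vector space, the stable subspaces are those spanned by weight vectors. In particular, (E2) gives $\chi(\operatorname{Gr}(m,\mathbb C^n))=\binom nm$. Binomial coefficients are zero outside the usual range.

**Monodromy.** Let $V$ be a representation of a cycle with invertible maps. Put $\varphi_i=V_{a_i}^{\varepsilon_i}\colon V_{i+1}\to V_i$. The *monodromy* of $V$ is $g=\varphi_1\cdots\varphi_l\in\operatorname{GL}(V_1)$. Identifying $V_i$ with $V_1$ through $\varphi_1\cdots\varphi_{i-1}$ for $1\le i\le l$, we get
$$\varphi_1=\dots=\varphi_{l-1}=\mathrm{id},\qquad \varphi_l=g. \tag{1}$$
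A decomposition of $V_1$ into $g$-stable subspaces therefore decomposes $V$. So if $V$ is indecomposable, then $g$ is a single Jordan block.

## 3. Proof of (A)

**Lemma 1.** *Let $F\colon S\to Q$ be a tree or a band. Suppose that $F$ is surjective on vertices and arrows, but not injective on vertices. Then*
$$|Q_1|-|Q_0|>|S_1|-|S_0|.$$

*Proof.* The quiver $Q$ is connected, because $S$ is.

Let $F$ be a tree, so the right side is $-1$. Take the path in $S$ between two distinct vertices with the same image. Since $F$ is a winding, this path maps to a closed walk of positive length without backtracking. Thus $Q$ is not a tree, and $|Q_1|\ge|Q_0|$.

Let $F$ be a band, so the right side is $0$. Since $F$ is a surjective winding, every vertex of $Q$ has at least two half-edges. Hence $|Q_1|\ge|Q_0|$. Suppose that equality holds. Then every vertex has exactly two half-edges, so $Q$ is a cycle and $F$ is a covering of some degree $m\ge2$.

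Choose $W$ with invertible maps such that $F_*W$ is indecomposable. The maps of $F_*W$ are invertible, and its monodromy $g$ permutes the $m$ summands $W_i$ over the base vertex cyclically. Put $\zeta=e^{2\pi\sqrt{-1}/m}$, and let $D$ act on the successive summands by $1,\zeta,\dots,\zeta^{m-1}$. Then $DgD^{-1}=\zeta g$. So the invertible map $g$ has at least two distinct eigenvalues and is not a single Jordan block, a contradiction. ∎

We prove (A) by induction on $|S_0|-|F(S_0)|$. Since $F_*V$ is zero outside the image of $F$, we may replace $Q$ by that image. (If $\mathbf d$ is not supported there, both sides of (A) vanish.) If $F$ is injective on vertices, then it is also injective on arrows, being a winding. It is then an isomorphism and there is nothing to prove. So we may assume that Lemma 1 applies.

**Step 1: a grading exists.** In the unknowns $h\in\mathbb Q^{S_0}$ and $w\in\mathbb Q^{Q_1}$, consider the linear system
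$$h(j)-h(i)=w(Fa)\qquad\text{for every arrow }a\colon i\to j\text{ of }S. \tag{2}$$
Its solution space has dimension at least $|S_0|+|Q_1|-|S_1|$. By Lemma 1, this exceeds $|Q_0|$.

Since $F$ is surjective on arrows, $h$ determines $w$. So the solutions with $h$ constant on every fibre of $F$ form a space of dimension at most $|Q_0|$. Hence there is a solution with $h$ nonconstant on some fibre. Clearing denominators, we take it to be integral.

**Step 2: the grading factors $F$.** Define
$$F'(i)=(Fi,h(i)),\qquad F'(a)=(Fa,h(i))\quad\text{for }a\colon i\to j.$$
Let $Q'$ be the quiver whose vertices are the pairs $F'(i)$ and whose arrows are the pairs $F'(a)$. For $\alpha\colon x\to y$, the arrow $(\alpha,r)$ goes from $(x,r)$ to $(y,r+w(\alpha))$. By (2), this is well defined and $F'\colon S\to Q'$ is a surjective morphism. We have $F=\pi F'$, where $\pi\colon Q'\to Q$ forgets the second coordinate.

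The morphism $F'$ is a winding because $F$ is. If $F_*W=\pi_*F'_*W$ is indecomposable, then so is $F'_*W$. Thus $F'$ is again a tree or a band. By the choice of $h$ we have $|Q'_0|>|Q_0|$, so (A) holds for $F'$ by induction.

**Step 3: fixed points.** Put $M=F_*V$ and $M'=F'_*V$. Then
$$M_x=\bigoplus_{r}M'_{(x,r)},\qquad M_\alpha=\bigoplus_r M'_{(\alpha,r)},$$
where terms whose index is not in $Q'$ are zero. This grades each $M_x$, and $M_\alpha$ is homogeneous of degree $w(\alpha)$.

For $z\in\mathbb C^*$, let $D_z$ act by $z^r$ in degree $r$. Then $D_zM_\alpha=z^{w(\alpha)}M_\alpha D_z$, so the maps $D_z$ define an action of $\mathbb C^*$ on $\operatorname{Gr}_{\mathbf d}(M)$. Its fixed points are the graded subrepresentations of $M$, which are exactly the subrepresentations of $M'$:
$$\operatorname{Gr}_{\mathbf d}(M)^{\mathbb C^*}=\bigsqcup_{\pi\mathbf e=\mathbf d}\operatorname{Gr}_{\mathbf e}(M'). \tag{3}$$
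By (E2) and the induction hypothesis,
$$\chi_{\mathbf d}(M)=\sum_{\pi\mathbf e=\mathbf d}\chi_{\mathbf e}(M')=\sum_{\pi\mathbf e=\mathbf d}\ \sum_{F'\mathbf t=\mathbf e}\chi_{\mathbf t}(V)=\sum_{F\mathbf t=\mathbf d}\chi_{\mathbf t}(V).$$
This proves (A). ∎

## 4. Proof of (B)

Put $V$ in the form (1), with every $V_i=\mathbb C^n$ and $g=\lambda+J$. Here $\lambda\ne0$, $Je_1=0$, and $Je_j=e_{j-1}$ for $j>1$.

Let $m=t_1$, $G=\operatorname{Gr}(m,\mathbb C^n)$ and $U_0=\langle e_1,\dots,e_m\rangle$. The orbits of $\operatorname{GL}_n$ on $G\times G$ are the sets
$$O_k=\{(U,U'):\dim(U+U')=m+k\},\qquad 0\le k\le\min(m,n-m).$$
We compare the graph of $g$ with a slice of $G\times G$:
$$\Gamma=\{(U,gU):U\in G\},\qquad \Sigma=\{(U_0,U):U\in G\}.$$

**Lemma 2.** *For every $k$,*
$$\chi(\Gamma\cap O_k)=\binom mk\binom{n-m}k=\chi(\Sigma\cap O_k).$$

*Proof.* Since $U+gU=U+JU$, the two intersections are isomorphic to
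$$\{U\in G:\dim(U+JU)=m+k\}\quad\text{and}\quad\{U\in G:\dim(U_0+U)=m+k\}.$$
Let $\mathbb C^*$ act by $D_ze_j=z^je_j$. Both sets are stable, because $JD_z=zD_zJ$ and $D_zU_0=U_0$. By (E2), it suffices to count the coordinate subspaces in each. Encode a coordinate subspace by its indicator word, which has $m$ ones and $n-m$ zeros.

In the second set, the word must have $k$ zeros in its first $m$ places and $k$ ones in its last $n-m$ places. There are $\binom mk\binom{n-m}k$ such words.

In the first set, the word must contain the consecutive pair $01$ exactly $k$ times. These are precisely the words
$$1^{u_0}0^{v_0}\,(01)\,1^{u_1}0^{v_1}\,(01)\cdots(01)\,1^{u_k}0^{v_k}$$
with $u_j,v_j\ge0$, $\sum u_j=m-k$ and $\sum v_j=n-m-k$, and this expression is unique. There are $\binom mk$ choices for $(u_j)$ and $\binom{n-m}k$ choices for $(v_j)$. ∎

Now cut the cycle open. Let $Z$ be the variety of sequences $(U_1,\dots,U_{l+1})$ of subspaces of $\mathbb C^n$ such that $\dim U_i=t_i$ and, for $1\le i\le l$,
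$$U_{i+1}\subseteq U_i\ \text{ if }\varepsilon_i=1,\qquad U_{i+1}\supseteq U_i\ \text{ if }\varepsilon_i=-1.$$
Here $U_{l+1}$ is not required to equal $U_1$. Let $p\colon Z\to G\times G$ send a sequence to $(U_1,U_{l+1})$. By (1), the subrepresentations of $V$ with dimension vector $\mathbf t$ correspond to the sequences with $U_{l+1}=gU_1$. That is,
$$\operatorname{Gr}_{\mathbf t}(V)\cong p^{-1}(\Gamma).$$

The map $p$ is $\operatorname{GL}_n$-equivariant, so all its fibres over $O_k$ have the same Euler characteristic $c_k$. We do not need its value. By (E1) and Lemma 2,
$$\chi_{\mathbf t}(V)=\sum_kc_k\,\chi(\Gamma\cap O_k)=\sum_kc_k\,\chi(\Sigma\cap O_k)=\chi\big(p^{-1}(\Sigma)\big).$$

A point of $p^{-1}(\Sigma)$ is obtained by setting $U_1=U_0$ and choosing $U_2,\dots,U_{l+1}$ in turn. Given $U_i$, the choices for $U_{i+1}$ form a possibly empty Grassmannian of subspaces of $U_i$ or of $\mathbb C^n/U_i$. So (E1) gives
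$$\chi_{\mathbf t}(V)=\prod_{\varepsilon_i=1}\binom{t_i}{t_{i+1}}\ \prod_{\varepsilon_i=-1}\binom{n-t_i}{n-t_{i+1}}. \tag{4}$$

This is formula (B). Indeed, the $i$-th factor of (4) equals $1/(\varepsilon_i(t_i-t_{i+1}))!$ times
$$\frac{t_i!}{t_{i+1}!}\ \text{ if }\varepsilon_i=1,\qquad \frac{(n-t_i)!}{(n-t_{i+1})!}\ \text{ if }\varepsilon_i=-1.$$
In the product of these quotients, the factorials belonging to vertex $i$ cancel when $\varepsilon_{i-1}=\varepsilon_i$. A source has $(\varepsilon_{i-1},\varepsilon_i)=(1,-1)$ and contributes $(n-t_i)!/t_i!$. A sink has $(\varepsilon_{i-1},\varepsilon_i)=(-1,1)$ and contributes $t_i!/(n-t_i)!$. ∎

## 5. Flags and positivity

Write $\chi_{\mathbf d^1,\dots,\mathbf d^s}(M)$ for the Euler characteristic of the variety of flags $U^1\subseteq\dots\subseteq U^s$ of subrepresentations of $M$ with the given dimension vectors.

**Corollary** ([H, §§3.1–3.2]).

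1. *For $F$ and $V$ as in (A),*
$$\chi_{\mathbf d^1,\dots,\mathbf d^s}(F_*V)=\sum_{F\mathbf t^1=\mathbf d^1,\ \dots,\ F\mathbf t^s=\mathbf d^s}\chi_{\mathbf t^1,\dots,\mathbf t^s}(V).$$
2. *Every nonempty quiver Grassmannian of a tree or band module has positive Euler characteristic. So does every nonempty quiver flag variety of a tree module.*

*Proof.* A flag is fixed by $\mathbb C^*$ exactly when each of its members is. So (3) holds for flags, and the induction of Section 3 proves the first claim.

Let $F_*V$ be a tree or band module. In the tree case every $V_i$ is one-dimensional, so each Grassmannian or flag variety of $V$ is empty or a point. In the band case $V$ is indecomposable, because $F_*V$ is. If $\operatorname{Gr}_{\mathbf t}(V)$ is nonempty, then $0\le t_i\le n$ and $\varepsilon_i(t_i-t_{i+1})\ge0$ for all $i$, so every factor in (4) is positive.

Thus each nonempty variety on the right side of the push-forward formula contributes a positive number. A $\mathbb C^*$-action on a nonempty projective variety has a fixed point, namely the limit of any orbit as $z\to0$. By (3) and induction, if the variety on the left side is nonempty, then so is one on the right side. ∎

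## 6. Sources of the ideas

The induction in Section 3 lifts $F$ repeatedly to infinite cyclic covers and restricts to the image. This is the tower construction of combinatorial group theory, as in Howie [Ho]. The quiver $Q'$ appears in [H, §6.1].

Replacing $\lambda+J$ by $J$ to gain a torus action is Cerulli Irelli's device for $\tilde A_{p,1}$ [CI]. He applies it to the whole representation, which uses that particular orientation. We apply it only to the relative position of $U$ and $gU$, and this works for every orientation.

Lemma 2 was suggested by a finite-field fact going back to Kawanaka [K]. For a regular unipotent element $u$, the flags in a given position relative to their own $u$-translate are as numerous as the flags in that position relative to a fixed flag. Related subspace counts for a nilpotent Jordan block appear in [AR]. None of these results is used in the proofs above.
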